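\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\newcommand{\R}{\mathbb R}
\newcommand{\fr}{\mathfrak}

\title[The critical radius for the spectral function]
{The critical radius in volume bounds for the spectral function
on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Judge and Lyons bounded the spectral function $e_\lambda(x,x)$ of a
Riemannian homogeneous space by a multiple of the reciprocal volume of a
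ball of radius $\alpha/\sqrt\lambda$, for each $\alpha<\pi/2$. We prove
such a bound for each $\alpha<\pi$, with a constant that depends only on
$\alpha$ and the dimension. The bound is false for $\alpha>\pi$, and the
dependence on the dimension is necessary exactly when $\alpha\ge\pi/2$.
On spaces of exponential growth, the new bound is essentially the square
of the old one.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian homogeneous space of dimension $d$, and
let $\Delta\ge0$ be its Laplacian. The \emph{spectral function}
$e_\lambda(x,y)$ is the kernel of the spectral projection of $\Delta$ for
the interval $[0,\lambda]$. It is constant on the diagonal. When $M$ is
compact, $\vol(M)\,e_\lambda(x,x)$ is the number $N(\lambda)$ of
eigenvalues in $[0,\lambda]$. Write $V(r)$ for the volume of a ball of
radius $r$. Judge and Lyons \cite[Theorems 1.1 and 1.4]{JL}, building on
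work of Li \cite{Li} and of Lyons and Oveis Gharan \cite{LO}, proved that
for $0<\alpha<\pi/2$,
\begin{equation}\label{eq:JL}
e_\lambda(x,x)\ \le\
\frac1{\int_0^{\pi/2}V(\theta/\sqrt\lambda)\sin(2\theta)\,d\theta}
\ \le\ \frac1{\cos^2\alpha\cdot V(\alpha/\sqrt\lambda)}\,.
\end{equation}
Neither bound involves balls of radius greater than $\pi/(2\sqrt\lambda)$.
When $V$ grows exponentially, it is this radius that determines the rate
of decay as $\lambda\to0$. Our main result doubles it.

\begin{thm}\label{thm:main}
For each $d\ge1$ and $\alpha\in(0,\pi)$, there is a constant $C(d,\alpha)$
such that every connected Riemannian homogeneous space of dimension $d$
satisfies
\begin{equation}\label{eq:main}
e_\lambda(x,x)\ \le\ \frac{C(d,\alpha)}{V(\alpha/\sqrt\lambda)}
\qquad\text{for all }\lambda>0.
\end{equation}
\end{thm}

No assumption is made on curvature, compactness, amenability or
unimodularity. The number $\pi$ cannot be increased, and the dimension
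cannot be removed from the constant.

\begin{thm}\label{thm:sharp}
{\rm (Examples \ref{eg:sol} and \ref{eg:SO})}\enspace
For each $d\ge3$, there is a homogeneous space of dimension $d$ on which
$e_\lambda(x,x)V(\alpha/\sqrt\lambda)\to\infty$ as $\lambda\to0$, for
every $\alpha>\pi$. If $\alpha\ge\pi/2$, then \eqref{eq:main} does not hold
with a constant independent of $d$, even for compact spaces.
\end{thm}

Thus the critical value of $\alpha$ is $\pi/2$ for bounds that are uniform
in the dimension, and it is $\pi$ in each fixed dimension $d\ge3$. We have
not been able to decide whether \eqref{eq:main} holds at $\alpha=\pi$.

The constant $C(d,\alpha)$ comes from a compactness argument, so unlike
the constants in \eqref{eq:JL} it is not explicit. The next bound is
explicit and independent of the dimension. It applies, for instance, to
every left-invariant metric on a connected solvable Lie group.

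\begin{thm}\label{thm:explicit}
Suppose that $M$ has a closed, connected, amenable, transitive group of
isometries, and let $h:=\limsup_{r\to\infty}r^{-1}\log V(r)$. Let
$\alpha\in(0,\pi)$ and $\kappa:=(1-\alpha/\pi)^6/1000$. Then for all
$\lambda>0$,
\[
e_\lambda(x,x)\ \le\
\frac{4\,e^{-\alpha h/\sqrt\lambda}}
{\kappa^2\,V\bigl(\kappa/(6\sqrt\lambda)\bigr)}\,.
\]
\end{thm}

For a fixed space, the large-time behavior of the heat kernel is known up
to unspecified constants in the exponent \cite{Pittet,Var}. See \cite{BPS}
for the spectral distribution of discrete groups. Volume estimates that are
uniform over all left-invariant metrics on a group were introduced by
Eldredge, Gordina and Saloff-Coste \cite{EGS,EGS2}. We also need a uniform
volume estimate, but a doubling inequality would not suffice, because the
exponential rate has to be exact. For certain solvable groups of rank one,
that rate was computed in \cite{GL}.

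The proof starts from the spectral embedding of \cite{JL}. The normalized
kernel $\phi(x,y)=e_\lambda(x,y)/e_\lambda(x,x)$ satisfies
$\int\phi(x,y)^2\,dy=1/e_\lambda(x,x)$, so one wants a large set on which
$|\phi(x,\cdot)|$ is not small. In \cite{JL} this set is a ball. We follow
instead the orbit of a single isometry $g$. Fej\'er's inequality shows that
$\phi(x,g^jx)$ cannot become and remain negligible before
$j\dist(x,gx)$ is almost $\pi/\sqrt\lambda$. One value that is not
negligible spreads over a double coset, whose volume is bounded below by
the expanding eigenvalues of $\Ad_{g^j}$. The longer part of the proof
shows that these eigenvalues account for all the exponential growth of
balls, uniformly in each dimension.

In \S\ref{sec:prelim} we recall the embedding and estimate double cosets,
and in \S\ref{sec:fejer} we apply Fej\'er's inequality. The uniform
covering estimate is proved in \S\ref{sec:cover}. Theorems \ref{thm:main}
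and \ref{thm:explicit} follow in \S\ref{sec:proof}. We treat the heat
kernel in \S\ref{sec:heat} and give the examples in \S\ref{sec:examples}.
Appendix \ref{sec:app} contains a volume estimate for nilpotent groups.

\section{The spectral embedding and the adjoint representation}
\label{sec:prelim}

Fix $o\in M$ and a closed, connected, transitive group $G$ of isometries,
such as the identity component of the isometry group. Then $G$ is a Lie
group of dimension at most $d(d+1)/2$, and it acts properly.

Suppose that $e_\lambda(o,o)>0$. The functions
$\Phi_x:=e_\lambda(x,\cdot)/\sqrt{e_\lambda(o,o)}$ are unit vectors in
$L^2(M)$, and $\Phi_{gx}=\Phi_x\circ g^{-1}$. Put
$\phi(x,y):=\langle\Phi_x,\Phi_y\rangle$. We use two facts from
\cite[\S\S3--4]{JL}:
\begin{equation}\label{eq:facts}
\arccos\phi(x,y)\le\sqrt\lambda\,\dist(x,y),
\qquad
\int_M\phi(o,y)^2\,dy=\frac1{e_\lambda(o,o)}\,.
\end{equation}
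In particular, $\|\Phi_x-\Phi_y\|\le\sqrt\lambda\,\dist(x,y)$.

If $T$ is an invertible linear map with eigenvalues $\mu_i$, listed with
multiplicity, define
\[
s(T):=\prod_i\max(1,|\mu_i|),\qquad
\tau(T):=\max\{\log s(T),\ \log s(T^{-1})\}.
\]
The function $\tau$ is continuous, and $\tau(T^j)=j\tau(T)$ for $j\ge0$.
For an element $g$ of a Lie group, write $s(g):=s(\Ad_g)$ and
$\tau(g):=\tau(\Ad_g)$. Let
\[
\sigma(r):=\max\{\tau(g): g\in G,\ \dist(o,go)\le r\}.
\]
Then $\sigma$ is nondecreasing, and taking powers gives
\begin{equation}\label{eq:super}
j\,\sigma(r)\le\sigma(jr)\qquad(j=1,2,\dots).
\end{equation}

Let $U_r:=\{u\in G:\dist(o,uo)<r\}$. The next lemma is a variant of
Bowen's computation of the entropy of an automorphism \cite{Bowen}.

\begin{lem}\label{lem:coset}
For all $g\in G$ and $r>0$, we have
$\vol(U_{2r}\,g\,U_r\,o)\ge s(g^{-1})V(r)$.
\end{lem}

\begin{proof}
Put $U:=U_{2r}$. Choose a maximal family $x_1,\dots,x_p\in Ug$ such that
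the points $x_io$ are at mutual distance at least $2r$. The balls
$x_iU_ro$ are disjoint, so it suffices to show that $p\ge s(g^{-1})$. By
maximality, $Ug\subset\bigcup_ix_iU$. By induction $Ug^j$, and hence
$g^{-j}Ug^j$, is covered by $p^j$ left translates of $U$.

Let $\fr n$ be the sum of the generalized eigenspaces of $\Ad_{g^{-1}}$
for eigenvalues of modulus greater than $1$. It is a subalgebra, and
$\ad X$ is nilpotent and nonzero for $0\ne X\in\fr n$. Thus
$\Ad\circ\exp$ is proper on $\fr n$, and $\exp\fr n$ is a closed subgroup.
Let $\nu$ be its Haar measure, regarded as a measure on $G$. Then
$\nu(xU)\le\nu(U^2)<\infty$ for every $x\in G$, whereas
$\nu(g^{-j}Ug^j)=s(g^{-1})^j\nu(U)$. Therefore
$s(g^{-1})^j\nu(U)\le p^j\nu(U^2)$. Let $j\to\infty$.
\end{proof}

\section{An upper bound via Fej\'er's inequality}\label{sec:fejer}

Fej\'er \cite{Fejer} proved that if $\sum_{|j|<m}a_je^{ij\theta}\ge0$ for
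all real $\theta$, then $|a_1|\le a_0\cos\bigl(\pi/(m+1)\bigr)$. This is
the source of the number $\pi$ in our results.

\begin{prop}\label{prop:spectral}
Let $\alpha\in(0,\pi)$, $\delta:=1-\alpha/\pi$,
$m:=\lceil2/\delta\rceil$ and $\kappa:=\delta^6/1000$. For all $\lambda>0$,
\[
e_\lambda(o,o)\ \le\
\frac{4\exp\bigl(-m\,\sigma(\alpha/(m\sqrt\lambda))\bigr)}
{\kappa^2\,V\bigl(\kappa/(6\sqrt\lambda)\bigr)}\,.
\]
\end{prop}

\begin{proof}
Rescale so that $\lambda=1$, and assume that $e_1(o,o)>0$. Choose $g$ with
$\dist(o,go)\le\alpha/m$ and $\tau(g)=\sigma(\alpha/m)$. The real sequence
$c_j:=\phi(o,g^jo)$ is even and positive definite. It has $c_0=1$ and, by
\eqref{eq:facts}, $c_1\ge\cos(\alpha/m)$. For $x:=\pi/(m+1)$ and
$y:=\alpha/m$ we have $x-y\ge\pi\delta/(2m)$, so
\begin{equation}\label{eq:gap}
c_1-\cos x\ \ge\ \frac2{\pi^2}(x+y)(x-y)\ \ge\ \frac\delta{m(m+1)}
\ \ge\ \frac{\delta^3}{12}=:\gamma.
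\end{equation}

Let $b:=\sup_{j\ge m}|c_j|$ and $J:=\lceil2/\gamma\rceil\le3/\gamma$. The
polynomial $\sum_{|j|<J}(1-|j|/J)c_je^{ij\theta}$ is nonnegative. It
remains so if we replace all the terms with $|j|\ge m$ by the single
constant $Jb$. Fej\'er's inequality gives $(1-1/J)c_1\le(1+Jb)\cos x$.
With \eqref{eq:gap}, this yields $\gamma\le1/J+Jb$, whence
$b\ge\gamma^2/6>\kappa$.

Choose $j$ with $|j|\ge m$ and $|c_j|\ge\kappa$, and choose its sign so
that $\log s(g^{-j})=|j|\tau(g)$. Let $r:=\kappa/6$. For $u\in U_{2r}$ and
$u'\in U_r$,
\[
|\phi(o,ug^ju'o)|=|\phi(u^{-1}o,g^ju'o)|\ge|c_j|-3r\ge\kappa/2.
\]
Now \eqref{eq:facts} and Lemma \ref{lem:coset} give
$1/e_1(o,o)\ge(\kappa/2)^2e^{m\tau(g)}V(r)$.
\end{proof}

\section{Covering the powers of a connected set}\label{sec:cover}

In this section $G=G_k$ is a sequence of connected Lie groups of a fixed
dimension $n$, with Lie algebras $\fr g=\fr g_k$. Each $A=A_k\subset G_k$
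is a symmetric, path-connected set that contains the identity $e$. We
usually omit the index $k$. Constants $C$ do not depend on $k$ and may
change from line to line. Limits and $o(1)$ refer to $k\to\infty$ unless
we say otherwise, assertions are meant for large $k$, and we pass to
subsequences freely. We do not assume that the Lie brackets converge.

Let $\ell:=2^n$, and let $W$ be the closed convex hull of
$\pm\Ad(A^\ell)$. We use the following classical identity; compare
\cite{Procesi}. For $n\times n$ matrices,
\begin{equation}\label{eq:trace}
x_1\cdots x_\ell=\sum c\,\tr(w_1)\cdots\tr(w_j)\,w_0\,.
\end{equation}
Here the sum is finite and its coefficients $c$ are universal. In each term
$j\ge1$, the words $w_1,\dots,w_j$ are nonempty, and $w_0,\dots,w_j$
together use each $x_i$ once. Indeed, the Nagata--Higman theorem
\cite{Higman} expresses $x_1\cdots x_\ell$ as a linear combination of terms
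$uy^nv$, where $y$ is a noncommutative polynomial without constant term.
Apply the Cayley--Hamilton theorem to $y^n$ and take the multilinear part.

\begin{lem}\label{lem:W}
Suppose that each $\Ad(A_k)$ is bounded and that $|\tr\Ad_g|\le C$ on
$A^\ell$. Then $WW\subset CW$, and in suitable bases of the $\fr g_k$ the
sets $\Ad(A_k)$ are uniformly bounded.
\end{lem}

\begin{proof}
By \eqref{eq:trace}, $\Ad(A^{\ell+1})\subset CW$, and the first claim
follows by iteration. Hence $\Ad(A)$ is uniformly bounded for the norm
$v\mapsto\sup_{w\in W}|wv|$, where $|\cdot|$ is any norm. By John's
theorem, this norm is within a factor $\sqrt n$ of a Euclidean one.
\end{proof}

\begin{defn}
The sequence $(G,A)$ is \emph{admissible} if, in some bases, $\Ad(A)$
converges in Hausdorff distance to a compact set
$\Sigma\subset GL_n(\R)$, and the closed group $H$ generated by $\Sigma$
is amenable.
\end{defn}

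Write $\cov(X,Y)$ for the least number of left translates of $Y$ that
cover $X$. The goal of this section is the following estimate.

\begin{prop}\label{prop:cover}
Let $(G,A)$ be admissible, let $h\ge0$, and let $D=D_k\subset A_k$ satisfy
$\sup_D\tau\le h+o(1)$. Then there are a subsequence and an integer $C$
such that
\[
\limsup_{m\to\infty}\ \frac1m\,\limsup_{k\to\infty}\
\log\cov(D^m,A^C)\ \le\ h.
\]
\end{prop}

We first describe $H$. It is connected, because $\Sigma$ is connected and
contains $I$. Being amenable, it has compact Levi factor. Choose
coordinates in which $H$ is block upper triangular with irreducible
diagonal blocks, and let $\beta(x)$ denote the block diagonal part of a
matrix $x$. The group $\beta(H)$ is completely reducible, so it is the
product of a compact connected semisimple group $S_0$ and a central
subgroup. By Schur's lemma, all eigenvalues of an element $y\in H$ in a
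given block have the same modulus $e^{\chi(y)}$. We call these
homomorphisms $\chi\colon H\to\R$ the \emph{weights}. They determine $\tau$
on $H$.

The next lemma converts paths into convex sets. Its use of Brouwer's
theorem follows an idea from Goto's proof \cite{Goto} of Yamabe's theorem
on path-connected subgroups. We write $*$ for the
Baker--Campbell--Hausdorff product.

\begin{lem}\label{lem:log}
Let $(G,A)$ be admissible. There is $C_0$ such that the following holds for
each $\varepsilon>0$ and all sufficiently small $\delta>0$. Suppose that
for each $k$ we are given finitely many paths $c(t)$ in $A^4$ that start at
$e$ and satisfy $\|\beta(\Ad_{c(t)})-I\|\le\delta$. Then there are compact,
symmetric, convex sets $K\subset\fr g$ with these properties.
\begin{enumerate}
\item[(a)] Each path is of the form $c(t)=\exp Y(t)$, where $Y$ is a path
in $K$, $Y(0)=0$ and $\ad Y(t)=\log\Ad_{c(t)}$.
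\item[(b)] $\Ad(A)K\subset C_0K$ and $[K,K]\subset\varepsilon K$.
\item[(c)] $\ad K$ is uniformly bounded, and $\exp K\subset A^C$.
\item[(d)] If $\beta(\Ad_{c(t)})\to I$ uniformly, then $\beta(\ad K)\to0$,
and brackets of $\ell+1$ elements of $K$ lie in $o(1)K$.
\end{enumerate}
\end{lem}

\begin{proof}
Until the last paragraph, the constants $C$ are independent of $\delta$ and
of the parameters $L$ and $R$ introduced below.

The eigenvalues of $\Ad_{c(t)}$ are within $2\delta$ of $1$. The exponential
map is a local diffeomorphism wherever $\ad Y$ has small spectrum. So $c$
lifts on an initial interval to a path $Y$ with $\ad Y=\log\Ad_c$. At the
end of such an interval, this formula shows that $Y$ converges modulo the
center. Since $\exp$ commutes with central translations, the lift extends,
and it therefore exists for all $t$. Let $\mathcal Y$ be the union of the
lifted paths. Define
\[
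K_1:=\operatorname{conv}(W\mathcal Y),\qquad
K_{j+1}:=\operatorname{conv}[K_1,K_j].
\]

The matrix $\log\Ad_c$ is a polynomial in $\Ad_c$ of degree less than $n$
with bounded coefficients. Also, the elements of $W$ are block triangular
up to $o(1)$. By Lemma \ref{lem:W}, it follows that $\ad K_1\subset CW$ and
that $\|\beta(\ad Y)\|\le C\delta$ for $Y\in K_1$. Thus a nonempty product
of at most $\ell$ elements of $\ad K_1$ has trace $O(\delta)$. By
\eqref{eq:trace}, a product of $\ell$ of them lies in $C\delta W$. Together
with the Jacobi identity, this gives
\begin{equation}\label{eq:Kj}
K_{j+1}\subset CK_j,\qquad K_{j+\ell}\subset C\delta K_j,\qquad
[K_i,K_j]\subset2^iK_{i+j}.
\end{equation}
Let $L$ be a large integer, suppose that $\delta\le L^{-2\ell}$, and put
\[
K:=K_1+LK_2+\dots+L^{\ell-1}K_\ell\,.
\]
Then $\Ad(A)K\subset C_0K$ with $C_0$ independent of $L$, and
$[K,K]\subset CL^{-1}K$ by \eqref{eq:Kj}. This proves (a) and (b).

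Consider the vectors $v=L^{j-1}[Y_1,[Y_2,\dots,Y_j]]$ with $j\le\ell$ and
$Y_i\in\Ad(A^\ell)\mathcal Y$. Choose from them a basis $v_1,\dots,v_p$ of
the span of $K$ whose determinant is at least half the supremum in absolute
value. By Cramer's rule, the cube $Q:=\sum_i[-1,1]v_i$ satisfies
$K\subset2\ell Q$, and clearly $Q\subset nK$.

Fix one such $v$. Each $Y_i$ is joined to $0$ by a path in $K_1$ whose
exponential lies in $A^{2\ell+4}$. Let $b(t)$, $0\le t\le1$, be the iterated
commutator of these paths with respect to $*$. Its term of degree $i$ lies
in $C^iK_i$ and vanishes for $i<j$. By \eqref{eq:Kj},
\[
b(t)\in CK_j,\qquad
L^{j-1}b(1)\in v+CL^{j-1}K_{j+1}\subset v+CL^{-1}K.
\]
For $x\in\R$, write $L^{j-1}x=l+t$ with $l\in\mathbb Z$ and $t\in[0,1]$,
and set $\gamma_v(x):=(l\,b(1))*b(t)$. Given $R$, this defines a continuous
path on $[-R,R]$ if $L$ is large enough, and on $[-R,R]^p$ we have
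\[
\gamma_{v_1}(x_1)*\dots*\gamma_{v_p}(x_p)\ \in\
\sum_ix_iv_i+(C+C_R/L)\,Q.
\]
Here $C_R$ is independent of $L$. Choose first $R\ge4\ell$ and then $L$ so
that $C+C_R/L\le R/2$. By Brouwer's theorem, the image of this map contains
$(R/2)Q\supset K$.

Now regard $R$ and $L$ as constants. The exponential of the image lies in
$A^C$, and $K\subset CK_1$. This gives (c). Under the hypothesis of (d), we
may replace $\delta$ by $o(1)$ in the bound on $\beta(\ad K_1)$ and in
\eqref{eq:Kj}. This gives (d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
We use induction on $n$ and, for fixed $n$, on $\dim H$. The case $n=0$ is
trivial.

We may assume that each $D_k$ is finite. To see this, let $P(X,Y)$ be the
supremum of the sizes of subsets of $X$ in which $x^{-1}x'\notin Y$
whenever $x\ne x'$. For symmetric $Y\ni e$, we have
$P(X,Y^2)\le\cov(X,Y)\le P(X,Y)$. Choose finite sets $D_0\subset D$ with
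$P(D_0^m,A^j)\ge\min\{k,P(D^m,A^j)\}$ for all $m,j\le k$. The conclusion
for $D_0$ with exponent $C$ implies the conclusion for $D$ with exponent
$2C$.

For each $g\in D$, fix a path $g(t)$ in $A$ from $e$ to $g$.

\smallskip
\emph{Step 1: removing a compact simple factor.}
Suppose that $S_0\ne\{I\}$. Then two elements of $\beta(\Sigma)$ do not
commute. Hence there is a path of commutators in $A^4$, starting at $e$,
along which $\|\beta(\Ad)-I\|$ reaches a small fixed value $\delta$. Stop
the path when this first happens, and apply Lemma \ref{lem:log} to it. Let
$\fr l$ be the span of the limit of $\ad K$. By (b) and (c), $\fr l$ is an
ideal of the Lie algebra of $H$. By (a), $\beta(\fr l)$ contains a nonzero
element of the Lie algebra of $S_0$, and hence a simple ideal $\fr s$ of
that algebra.

Let $S$ be the adjoint group of $\fr s$, and let $p\colon H\to S$ be the
natural surjection. Its differential maps $[\fr l,\fr l]$ onto $\fr s$. We
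can therefore choose linear maps $\psi=\psi_k\colon\fr s\to\fr g$ that send
the closed unit ball $B$ of $\fr s$ into $CK$, and such that
$\ad\circ\psi$ converges to a right inverse of $dp$ with values in
$[\fr l,\fr l]$. Here the compact universal cover $\widetilde S$ carries a
bi-invariant metric of diameter $1$, so that $\exp B=\widetilde S$. For a
word $w=(\xi_1,\dots,\xi_q)\in B^q$, put
\[
\overline w:=\exp\xi_1\cdots\exp\xi_q\in\widetilde S,\qquad
\Psi(w):=\exp\psi(\xi_1)\cdots\exp\psi(\xi_q)\in A^{Cq}.
\]

There is an integer $q$, depending only on $\widetilde S$, with the
following lifting property. Let $\xi,\xi'\in B$, and let $c$ be any path in
$\widetilde S$ from $\exp\xi$ to $\exp\xi'$. After finitely many pauses are
inserted, $c(t)=\overline{w(t)}$ for a path $w(t)$ in $B^q$ from
$(\xi,0,\dots,0)$ to $(\xi',0,\dots,0)$. Indeed, on a short interval
starting at $t_0$, use the two-letter word
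$(\xi_0,\log(c(t_0)^{-1}c(t)))$, where $\exp\xi_0=c(t_0)$. At the end of the
interval, pause and deform this word to a one-letter word while keeping its
product fixed. Words represent broken geodesics, so this is possible
because $\widetilde S$ is simply connected. The geodesic triangles involved
form a compact family, so a bounded number of letters suffices.

Extend $p$ continuously to a neighborhood of $H$, and write
$p(g):=p(\Ad_g)$. On each fixed power of $A$, this map is multiplicative up
to $o(1)$. Given $g\in D$ and $\xi\in B$, lift $p(g(t))$ to a path
$\widetilde g(t)$ in $\widetilde S$ that starts at the identity. Choose
$\xi'\in B$ with $\exp\xi'=\exp(\xi)\widetilde g(1)$, and let $w(t)$ be a
lift of $\exp(\xi)\widetilde g(t)$ as above. The path
\[
\exp\psi(\xi)\cdot g(t)\cdot\Psi(w(t))^{-1}
\]
lies in $A^C$ and runs from $e$ to
$g':=\exp\psi(\xi)\,g\,\exp\psi(-\xi')$. Along all these paths, $p$ tends
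uniformly to the identity.

Let $A'$ be the union of these paths and their inverses, and let $D'$ be
the set of endpoints $g'$. Then $(G,A')$ is admissible. Its limit group
lies in $\ker p$, and so has smaller dimension than $H$. Since the weights
vanish on $\exp[\fr l,\fr l]$, we have $\sup_{D'}\tau\le h+o(1)$. Starting
with $\xi=0$ and using $\exp\psi(\xi)\,g=g'\exp\psi(\xi')$ repeatedly, we
obtain $D^m\subset(D')^mA^C$ for all $m$. Since $A'\subset A^C$, the
inductive hypothesis finishes this case.

\smallskip
\emph{Step 2: splitting off a smaller group.}
From now on $\beta(H)$ is abelian. Suppose first that $H$ is not unipotent.
A connected Lie group is not a finite union of proper closed subgroups, and
$\Sigma$ generates a dense subgroup of $H$. Hence some product $a_\infty$
of elements of $\Sigma$ is not unipotent and separates the distinct members
of the set consisting of the weights and $0$. After replacing $A$ by a
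fixed power, we may choose $a\in A$ with $\Ad_a\to a_\infty$. Add a path in
$A$ from $e$ to $a$ to our finite family of paths $g(t)$.

Split $\fr g=\fr z\oplus\fr m$ into sums of generalized eigenspaces of
$\Ad_a$, where $\fr z$ corresponds to the eigenvalues that tend to $1$.
Then $\fr m\ne0$. Similarly, write $\fr g=\bigoplus_\chi\fr g_\chi$, where
$\fr g_\chi$ corresponds to the eigenvalues whose modulus tends to
$e^{\chi(a_\infty)}$. Eigenvalues multiply under the bracket, so
$\ad\fr z$ preserves $\fr z$, $\fr m$ and each $\fr g_\chi$. By the
holomorphic functional calculus, the projections onto these spaces are
polynomials in $\Ad_a$ of degree less than $n$ with bounded coefficients.
So is the inverse of $I-\Ad_a$ on $\fr m$.

Apply Lemma \ref{lem:log}, including (d), to the paths
$g(t)ag(t)^{-1}a^{-1}=\exp Y(t)$. Give the span $\fr k$ of $K$ the norm
with unit ball $K$. By (b), the operators just mentioned preserve $\fr k$,
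with norms bounded independently of $\varepsilon$. Consider the equation
\[
X*\zeta*(-\Ad_aX)=Y,\qquad
X\in\fr k\cap\fr m,\quad\zeta\in\fr k\cap\fr z.
\]
Its linear part $(I-\Ad_a)X+\zeta$ has a bounded inverse, and the remainder
has Lipschitz constant $O(\varepsilon)$ on bounded sets. Fix $\varepsilon$
small. By the contraction principle, for $Y\in K$ there is a unique
solution with $X+\zeta$ in a suitable fixed ball, and it depends
continuously on $Y$. Put $z(t):=\exp(-X(t))g(t)$. This is a path in $A^C$
that starts at $e$, and
\[
z(t)\,a\,z(t)^{-1}=\exp\zeta(t)\cdot a.
\]
The adjoint action of the right side preserves $\fr z$ and $\fr m$, and it
has the same spectrum as $\Ad_a$. By continuity in $t$, its spectra on
$\fr z$ and on $\fr m$ are constant. It follows that
$\Ad_{z(t)}\fr z=\fr z$. Thus $z(t)$ lies in the identity component $Z$ of
the normalizer of $\fr z$.

We claim that the Lie algebra of $Z$ is $\fr z$. At the end of the path to
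$a$ we have $\ad Y=0$, so $Y\in\fr z$, $X=0$ and $z=a$. Hence $a\in Z$. An
element of a connected Lie group has the eigenvalue $1$ on every nonzero
quotient of the Lie algebra by an ideal. (This holds on the image of
$\exp$, and it extends by analyticity.) Since $\Ad_a$ does not have the
eigenvalue $1$ on $\fr g/\fr z$, the claim follows. In particular,
$\dim Z<n$, and $Z$ preserves each $\fr g_\chi$.

Let $A'\subset Z\cap A^C$ be the union of the paths $z(t)$ and their
inverses. Let $D'$ be the set of endpoints that come from $D$. Then
\begin{equation}\label{eq:split}
D\subset\exp(CK)\,D',\qquad \sup_{D'}\tau\le h+o(1),
\end{equation}
where $\tau$ is computed on $\fr g$. The second assertion holds because
$\beta(\ad K)\to0$.

The flag preserved by $H$ induces a flag on $\lim\fr g_\chi$. By the choice
of $a_\infty$, its nonzero quotients are exactly the blocks of weight
$\chi$. Therefore, for fixed $j$,
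\begin{equation}\label{eq:modulus}
\parbox{.8\textwidth}{if $z\in(A')^j$ and $\Ad_z\to y$, then the moduli of
all eigenvalues of $\Ad_z$ on $\fr g_\chi$ tend to $e^{\chi(y)}$.}
\end{equation}
The sequence $(Z,A')$ is admissible in convergent bases of $\fr z$, since
amenability passes to closed subgroups and to closures of continuous
homomorphic images. On $\fr z\subset\fr g_0$, the moduli in
\eqref{eq:modulus} tend to $1$. The inductive hypothesis, with $h=0$, gives
an integer $C_1$ such that
\begin{equation}\label{eq:Zcover}
\limsup_k\ \cov\bigl((A')^m,(A')^{C_1}\bigr)\le e^{o(m)}
\qquad(m\to\infty).
\end{equation}

If $H$ is unipotent, apply Lemma \ref{lem:log} to the paths $g(t)$
themselves. Then (d) and \eqref{eq:split}--\eqref{eq:Zcover} hold with
$Z=A'=D'=\{e\}$ and $\fr g_0=\fr g$.

\smallskip
\emph{Step 3: the nilpotent part.}
Fix $m$ and a minimal cover of $(A')^m$ by sets $x(A')^{C_1}$ with $x\in Z$.
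Write an element of $D^m$ as $\prod_{j=1}^m\exp(X_j)z_j$, using
\eqref{eq:split}. Write $z_1\cdots z_m=xu$, with $x$ from the cover and
$u\in(A')^{C_1}$. The element then equals
\begin{equation}\label{eq:word}
x\cdot\exp(\Ad_{y_1}X_1)\cdots\exp(\Ad_{y_m}X_m)\cdot u,
\qquad y_j:=u\,(z_j\cdots z_m)^{-1}.
\end{equation}
Put $y_{m+1}:=u$.

Choose bases of $\fr k$ that are adapted to
$\fr k=\bigoplus_\chi(\fr k\cap\fr g_\chi)$ and in which $K$ is uniformly
comparable to the Euclidean unit ball. By (b) and (d), the brackets
converge to that of a nilpotent Lie algebra $\fr n$, and the products $*$
converge uniformly on bounded sets. The sets $\Ad(A')|_{\fr k}$ converge to
a compact set $T$ of automorphisms of $\fr n$.

Let $y$ lie in the group generated by $T$. By \eqref{eq:modulus}, its
eigenvalues on each summand have a single modulus. The positive semisimple
part of $y$ is therefore $e^{\xi(y)}$, where $\xi(y)$ is a derivation that
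is scalar on each summand. The maps $y\mapsto\xi(y)$ and
$y\mapsto y^0:=e^{-\xi(y)}y$ are homomorphisms. The matrices $y^0$ have
bounded traces, so by Burnside's theorem they are bounded on each complex
irreducible constituent. Putting them in block triangular form, we see that
$\|y^0\|\le Cj^n$ for $y\in T^j$.

For fixed $m$, let $\mathcal R_m\subset\fr n$ be the set of all
subsequential limits of the products
$\Ad_{y_1}X_1*\dots*\Ad_{y_m}X_m$ in \eqref{eq:word}. For $m\ge2$, its
elements have the form $e^{\xi_1}v_1*\dots*e^{\xi_m}v_m$, where
\[
|v_j|\le m^C,\qquad \tau(e^{\xi_{j+1}-\xi_j})\le h,\qquad
\tau(e^{\xi_{m+1}})\le C,
\]
and $C$ is independent of $m$. Let $O$ be a small fixed ball about $0$ in
$\fr n$. Lemma \ref{lem:nil}, applied to $(\mathcal R_m*O)^{-1}$, shows
that $\mathcal R_m*O$ has measure at most $e^{hm+o(m)}$. A maximal disjoint
family of sets $r*O$ with $r\in\mathcal R_m$ therefore has at most
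$e^{hm+o(m)}$ members, and the corresponding sets $r*O*O$ cover
$\mathcal R_m$.

Since $O$ is small, it follows that for fixed $m$ and large $k$, the middle
factors in \eqref{eq:word} are covered by $e^{hm+o(m)}$ left translates of
$\exp K$. Finally, $\exp(K)(A')^{C_1}\subset A^C$. Together with
\eqref{eq:Zcover}, this completes the proof.
\end{proof}

\section{The upper bound on general homogeneous spaces}\label{sec:proof}

Given $u>0$, let $A(u)$ be the path component of $e$ in
$\{g\in G:\dist(o,go)\le u\}$. It is symmetric and relatively compact.
Geodesics from $o$ lift to paths in $G$, so $A(u)^jo$ is the closed ball of
radius $ju$ about $o$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails for some $d$ and $\alpha$. After rescaling,
there are homogeneous spaces $M_k$ of dimension $d$ with
\begin{equation}\label{eq:contra}
e_1(o,o)\,V(\alpha)\ge k.
\end{equation}
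We may assume that their groups $G_k$ have the same dimension $n$. Fix
$\alpha'\in(\alpha,\pi)$, and let $m$ and $\kappa$ be the numbers that
Proposition \ref{prop:spectral} assigns to $\alpha'$. Put
\[
T_k:=\max\bigl\{m\,\sigma_k(\alpha'/m),\ \tfrac12\log k\bigr\},
\qquad u_k:=\alpha'/T_k,\qquad A_k:=A(u_k).
\]
Then $u_k\to0$. By \eqref{eq:super}, for each fixed $j$,
\begin{equation}\label{eq:sigma}
\sigma_k(ju_k)\le\frac{T_k/m}{\lfloor T_k/(mj)\rfloor}=j+o(1).
\end{equation}

We check that $(G_k,A_k)$ is admissible. By \eqref{eq:sigma}, the traces of
$\Ad(A_k^\ell)$ are bounded. By Lemma \ref{lem:W}, we may assume that
$\Ad(A_k)$ converges to a compact set $\Sigma$. It lies in $GL_n(\R)$
because $A_k$ is symmetric. Normalize the left Haar measure $dg$ so that it
projects to the volume measure of $M_k$, and fix a complete flag
$\mathcal F$ in $\R^n$. Let $\nu_k$ be the image of the probability measure
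$\Phi_o(go)^2\,dg$ under $g\mapsto\Ad_g\mathcal F$. For $x\in A_k$, the
total variation norm of $(\Ad_x)_*\nu_k-\nu_k$ is at most
\[
\|\Phi_{xo}^2-\Phi_o^2\|_{L^1}\le2\|\Phi_{xo}-\Phi_o\|\le2u_k.
\]
Any weak limit of the $\nu_k$ is therefore invariant under $\Sigma$. The
stabilizer in $GL_n(\R)$ of a probability measure on the manifold of
complete flags is amenable \cite{Moore}. Hence $H$ is amenable.

By \eqref{eq:sigma}, Proposition \ref{prop:cover} applies with $D=A$ and
$h=1$. Put $\theta:=\alpha'/\alpha>1$. We obtain fixed integers $j>C$ such
that, for infinitely many $k$, the closed ball of radius $ju_k$ is covered
by at most $e^{\theta(j-C)}$ closed balls of radius $Cu_k$. Since $M_k$ is
a homogeneous geodesic space, induction shows that the ball of radius
$(C+i(j-C))u_k$ is covered by at most $e^{\theta i(j-C)}$ such balls. Take
$i=\lceil\alpha/((j-C)u_k)\rceil$. Once $Cu_k<\kappa/6$, we get
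\[
V(\alpha)\le e^{\theta j}e^{T_k}\,V(\kappa/6).
\]
Proposition \ref{prop:spectral} now yields
\[
e_1(o,o)V(\alpha)\le4\kappa^{-2}e^{\theta j}\,
e^{T_k-m\sigma_k(\alpha'/m)}\le4\kappa^{-2}e^{\theta j}\sqrt k.
\]
This contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $G$ be the given amenable group. For each $u>0$, the constant sequence
$(G,A(u))$ is admissible. Proposition \ref{prop:cover} gives
$V(ju)\le e^{j\sigma(u)+o(j)}$ as $j\to\infty$. Thus $\sigma(u)\ge hu$, and
Proposition \ref{prop:spectral} gives the result.
\end{proof}

\section{Consequences for the heat kernel}\label{sec:heat}

The heat kernel satisfies
$p_t(x,y)\le p_t(x,x)=\int_0^\infty e^{-s}e_{s/t}(x,x)\,ds$. So for
$\alpha<\pi$, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:heat}
p_t(x,y)\le C(d,\alpha)\int_0^\infty
\frac{e^{-s}\,ds}{V(\alpha\sqrt{t/s})}\,.
\end{equation}
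Let $\Gamma(a,x):=\int_x^\infty s^{a-1}e^{-s}\,ds$.

\begin{coro}
Let $c_0,c_1,c_2,r_0>0$. Suppose that $V(r)\ge c_0r^d$ for $r\le r_0$ and
that $V(r)\ge c_1e^{c_2r}$ for $r>r_0$. For $\alpha\in(0,\pi)$ and $t>0$,
\[
p_t(x,y)\le\frac C{c_1}\exp\Bigl(-3(\alpha c_2/2)^{2/3}t^{1/3}\Bigr)
+\frac C{c_0}\,t^{-d/2}\,\Gamma\bigl(1+d/2,\ \alpha^2t/r_0^2\bigr),
\]
where $C$ depends only on $d$ and $\alpha$.
\end{coro}

\begin{proof}
Use \eqref{eq:heat} with $\alpha':=(\alpha+\pi)/2$, and put
$\eta:=1-(\alpha/\alpha')^2$. The range $s\ge\alpha'^2t/r_0^2$ contributes
the second term. On the remaining range, use
\[
s+c_2\alpha'\sqrt{t/s}\ \ge\ \eta s+3(\alpha c_2/2)^{2/3}t^{1/3},
\]
which follows from the arithmetic--geometric mean inequality.
\end{proof}

Under the same hypotheses, the coefficient of $t^{1/3}$ obtained in
\cite[\S5]{JL} is $(\pi c_2/4)^{2/3}$.

\section{Examples}\label{sec:examples}

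The following two examples prove Theorem \ref{thm:sharp}.

\begin{eg}[Sol]\label{eg:sol}
Let $M=\R^3$ with the homogeneous metric $e^{-2z}dx^2+e^{2z}dy^2+dz^2$. The
Fourier transform in $(x,y)$ turns $\Delta$ into the family of operators
$-\partial_z^2+\xi^2e^{2z}+\eta^2e^{-2z}$. Substitute $|\xi|=be^t$ and
$|\eta|=be^{-t}$. The parameter $t$ only translates $z$, so integration in
$t$ produces a trace:
\[
e_\lambda(o,o)=\frac2{\pi^2}\int_0^\infty n_\lambda(b)\,b\,db,
\]
where $n_\lambda(b)$ counts the eigenvalues of
$-\partial_z^2+2b^2\cosh2z$ in $[0,\lambda]$.

Put $L:=1+\pi/\sqrt\lambda$, and use the test function $\cos(\pi z/L)$ on
$[-L/2,L/2]$. It is bounded by $(\pi/L)(L/2-|z|)$, so its Rayleigh quotient
is at most $\pi^2/L^2+\pi^2b^2e^L/L^3$. Since
$\lambda\ge\pi^2/L^2+2\pi^2/L^3$, we have $n_\lambda(b)\ge1$ whenever
$b^2\le2e^{-L}$. Therefore
\[
e_\lambda(o,o)\ge\frac2{e\pi^2}\,e^{-\pi/\sqrt\lambda}.
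\]
Moving first in $y$, then in $z$ and then in $x$, one reaches every point
with $|y|<1$, $r<z<r+1$ and $|x|<e^r$ by a path of length less than $r+3$.
Hence $V(r+3)\ge4e^r$ for $r\ge0$. For small $\lambda$ we obtain
\[
e_\lambda(o,o)V(\alpha/\sqrt\lambda)\ge
\frac8{e^4\pi^2}\,e^{(\alpha-\pi)/\sqrt\lambda},
\]
which tends to infinity if $\alpha>\pi$. For $d>3$, take the product with a
flat torus.
\end{eg}

\begin{eg}[Orthogonal groups]\label{eg:SO}
Let $n\ge2$, and let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$.
Let $E_{ij}$ generate the unit-speed rotation of the plane spanned by $e_i$
and $e_j$. Give $M=SO(n+1)$ the left-invariant metric with orthonormal
basis
\[
E_{01},\qquad\varepsilon E_{0j}\ \ (j\ge2),\qquad
\varepsilon^{-1}E_{ij}\ \ (1\le i<j).
\]
The functions $g\mapsto\langle ge_0,v\rangle$ are eigenfunctions with
eigenvalue $\lambda:=1+(n-1)\varepsilon^2$. Hence $N(\lambda)\ge n+2$.

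Every $g$ can be written as $u\exp(\theta E_{01})u'$, where $u$ and $u'$
fix $e_0$ and $\theta$ is the angle between $e_0$ and $ge_0$. Thus
$\dist(e,g)\le\theta+O(\varepsilon)$. Let $\omega_n(\alpha)$ be the
normalized measure of a cap of radius $\alpha$ in the unit $n$-sphere. Then
\[
\liminf_{\varepsilon\to0}\ e_\lambda(x,x)V(\alpha/\sqrt\lambda)
\ \ge\ (n+2)\,\omega_n(\alpha).
\]
For $\alpha\ge\pi/2$, the right side is at least $(n+2)/2$, which is
unbounded in $n$.

If instead $\alpha\uparrow\pi/2$ and $n=\lfloor\cos^{-2}\alpha\rfloor$, then
$\omega_n(\alpha)$ has a positive limit. So the factor $1/\cos^2\alpha$ in
\eqref{eq:JL} has the best order possible for a bound that does not depend
on the dimension.
\end{eg}

\appendix

\section{Products in a nilpotent group}\label{sec:app}

Let $\fr n$ be a nilpotent Lie algebra with underlying space $\R^n$.
Lebesgue measure is invariant under the translations and the inversion of
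the group $(\fr n,*)$. Let $E$ be the space of diagonal derivations of
$\fr n$, with the norm $\|\xi\|:=\tau(e^\xi)$. On the exterior algebra of
$\R^n$, the operator induced by $e^\xi$ has norm at most $e^{\|\xi\|}$.

We use a standard fact of semialgebraic geometry. Suppose that
$f\colon[-R,R]^p\to\R^n$ is a polynomial map of degree at most $n$, and that
all $n\times n$ minors of $df$ are bounded by $J$. Then the image of $f$ has
measure at most $C(p,n)R^nJ$. Indeed, semialgebraic choice gives a subset
of the cube that has the same image, dimension at most $n$, and bounded
complexity. Its $n$-dimensional measure is at most $C(p,n)R^n$; see
\cite[Chapters 4 and 5]{YC}. The area formula gives the claim.

\begin{lem}\label{lem:nil}
Fix $h,C_1\ge0$. Let $\mathcal P_m$ be the set of all products
$e^{\xi_0}v_0*\dots*e^{\xi_m}v_m$ with $\xi_j\in E$ and
\[
|v_j|\le m^{C_1},\qquad\|\xi_0\|\le C_1,\qquad\|\xi_j-\xi_{j-1}\|\le h.
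\]
Then $\mathcal P_m$ has measure at most $e^{hm+o(m)}$ as $m\to\infty$.
\end{lem}

\begin{proof}
Fix an integer $q$, let $m$ be large in terms of $q$, and put
$\rho:=e^{m/q}$. Constants $C$ are independent of $q$ and $m$. Divide the
factors into $q$ consecutive blocks of length at most $2m/q$. Let $\eta_i$
be a point of a fixed lattice in $E$ that is nearest to the first $\xi_j$
of block $i$. Products in a nilpotent group grow polynomially in the number
and size of the factors. So the product over block $i$ equals
$e^{\eta_i}w_i$ with $|w_i|\le\rho^C$. Moreover,
\begin{equation}\label{eq:length}
\|\eta_1\|+\sum_{i=2}^q\|\eta_i-\eta_{i-1}\|\le hm+Cq.
\end{equation}
There are at most $m^{Cq}$ possible sequences $(\eta_i)$. Fix one, and
consider the polynomial map
\[
f(w_1,\dots,w_q):=e^{\eta_1}w_1*\dots*e^{\eta_q}w_q
\]
on the cube $[-\rho^C,\rho^C]^{qn}$.

After right translation to the identity, a partial derivative of $f$ in a
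coordinate of $w_i$ has the form
\[
e^{\eta_1}e^{\ad w_1}e^{\eta_2-\eta_1}\cdots
e^{\ad w_{i-1}}e^{\eta_i-\eta_{i-1}}v,\qquad|v|\le\rho^C.
\]
Letting all operators act on the exterior algebra, we can therefore write
each $n\times n$ minor as
\[
e^{\eta_1}\Bigl(\omega_1\wedge e^{\ad w_1}e^{\eta_2-\eta_1}
\bigl(\omega_2\wedge e^{\ad w_2}e^{\eta_3-\eta_2}(\cdots)\bigr)\Bigr).
\]
Here each $\omega_i$ is a possibly empty wedge of vectors of norm at most
$\rho^C$, and there are $n$ such vectors in all.

Write the action of $e^{\ad w_i}$ as $I+N_i$, so that $\|N_i\|\le\rho^C$.
The lower central series induces a filtration of the exterior algebra with
degrees between $0$ and $n^2$. Each $N_i$ strictly raises the degree, and
none of the other operations lowers it. When we expand, every nonzero term
thus contains at most $n^2$ factors $N_i$. By \eqref{eq:length}, each minor
is at most $C^q\rho^Ce^{hm}$ in absolute value.

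It follows that $\mathcal P_m$ has measure at most
$C(q)\,m^{Cq}e^{(h+C/q)m}$. Let $m\to\infty$ and then $q\to\infty$.
\end{proof}

\end{document}
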